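# Transversal Rank, Upper Domination and Inapproximability

Claude

*Autonomous unpublished manuscript*

## Abstract

The *transversal rank* of a hypergraph is the size of its largest minimal hitting set. Deciding whether it is at least $k$ generalizes Upper Domination. Bazgan et al. [TCS 2018] proved that these problems are W[1]-hard and left open whether they belong to W[1].

We show that they are W[2]-hard, and that they remain so under an almost maximal gap. For every small constant $\varepsilon>0$, it is W[2]-hard to distinguish $n$-vertex, $m$-edge hypergraphs with transversal rank at most $k$ from those with transversal rank at least $(m+n)^{1-\varepsilon}$. The same holds for the upper domination number of co-bipartite graphs, the upper total domination number of split graphs, and the conformal degree. None of these quantities has an FPT-approximation with any ratio, unless FPT = W[2]. The gap is essentially the widest possible, as the problem becomes fixed-parameter tractable for $\varepsilon=O(1/k)$.

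Our main tool is an explicit family of maps into a vector space under which every large enough set is spanning, up to a bounded number of exceptions. It also rules out FPT delay, parameterized by the transversal rank, for listing the minimal hitting sets lexicographically or by size.

## 1 Introduction

The simplest heuristic for a covering problem starts with all elements and discards them for as long as the rest is feasible. Asking for the worst possible outcome leads to the *max-min* variant of the problem. For hitting sets, this worst outcome is the *transversal rank*, the maximum size of an inclusion-wise minimal hitting set. Let Transversal Rank denote the problem of deciding, for an $n$-vertex, $m$-edge hypergraph and a parameter $k$, whether the transversal rank is at least $k$. Its best-known special case is Upper Domination, which asks for a large minimal dominating set in a graph.

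Cheston, Fricke, Hedetniemi, and Jacobs [7] showed that Upper Domination is NP-complete. Bazgan et al. [2] proved W[1]-hardness and the NP-hardness of approximation within $n^{1-\varepsilon}$. They left open whether the problem is in W[1], and W[1]-hardness is still the bound quoted in recent work [5, 17]. On the algorithmic side, a criterion of Berge and Duchet [3] gives time $O(m^{k+1}n)$. Schirneck [17] obtained $O(\Delta^{k-2}mn^{k-1})$ for maximum degree $\Delta$.

Further lower bounds rest on the Exponential Time Hypothesis (ETH). Araújo, Bougeret, Campos, and Sau [1] as well as Dublois, Lampis, and Paschos [9] excluded time $(m+n)^{o(k)}$. The latter also excluded constant-factor approximations in FPT-time. Recently, Kobayashi, Kurita, and Wasa [14] showed under ETH that minimal hitting sets cannot be enumerated in output-polynomial time. Mary [16] adapted their construction to rule out time $n^{f(k)}m^{o(k)}$ for Transversal Rank. These two reductions are the closest predecessors of ours, and their instances already exhibit a gap. However, they start from satisfiability and do not place the problem in the W-hierarchy.

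We answer the question of Bazgan et al. and settle the parameterized approximability at the same time. The only assumption is FPT ≠ W[2], which is implied by FPT ≠ W[1] and thus by ETH. All our reductions are deterministic.

**Theorem 1.** *Transversal Rank is W[2]-hard. Moreover, unless FPT = W[2], there is no computable function $g$ for which hypergraphs with transversal rank at most $k$ can be distinguished in FPT-time from those with transversal rank greater than $g(k)$.*

In particular, the problem is not in W[1] unless W[1] = W[2]. Our main result is that the gap can be made nearly as large as the hypergraph itself.

**Theorem 2.** *For every constant $0<\varepsilon\le 1/2$, it is W[2]-hard to distinguish hypergraphs with transversal rank at most $k$ from those with transversal rank at least $(m+n)^{1-\varepsilon}$.*

Both statements carry over to graphs and to the recognition of $k$-conformal hypergraphs.

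**Corollary 3.** *Theorems 1 and 2 also hold for the conformal degree of hypergraphs. With $m+n$ replaced by the number of vertices, they hold for the upper domination number of co-bipartite graphs and for the upper total domination number of split graphs.*

The constant $\varepsilon$ in Theorem 2 cannot be replaced by $O(1/k)$. This follows from the next bound with $L=m^{1-\varepsilon}$.

**Proposition 4.** *Given integers $L>k\ge1$, one can in time $(2km/L+1)^{k+1}\cdot\mathrm{poly}(m,n)$ either find a minimal hitting set with more than $k$ vertices or conclude that the transversal rank is below $L$.*

The transversal rank $k^*$ is also used as a parameter for enumeration. Bläsius, Friedrich, Lischeid, Meeks, and Schirneck [4] list all minimal hitting sets in lexicographic order with delay $O(m^{k^*+1}n^2)$. Without the order, the delay was improved to $O(\Delta^{k^*-1}mn^2)$ in [17]. We show that ordered enumeration needs an exponent that grows with $k^*$.

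**Theorem 5.** *Unless FPT = W[2], the minimal hitting sets of a hypergraph with transversal rank $k^*$ cannot be enumerated with delay $f(k^*)\cdot\mathrm{poly}(m,n)$ in lexicographic order, by non-decreasing size, or by non-increasing size, for any computable $f$. This already holds for the first solution.*

**Outline.** Section 2 describes the ideas and what remains open. Section 3 fixes the notation. Section 4 constructs the algebraic tool, and Section 5 proves Theorems 1, 2, and 5. The remaining proofs are in the appendices.

## 2 Overview and Discussion

### 2.1 Making Large Sets Redundant

We reduce from Hitting Set. The obstacle is that an instance without small hitting sets typically has very large minimal ones. We have to modify the edges so that small sets behave as before, while every large hitting set contains one of bounded size.

Kobayashi, Kurita, and Wasa [14] achieve such an effect by labeling the vertices with polynomials over $\mathbb F_q$. Every edge receives its own evaluation point and is replaced by one padded copy for each vector of evaluations. This needs $q$ to be at least the number of edges. With $k$ vertices to select, it creates $q^k$ copies, too many for a parameterized reduction.

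We use a field of size roughly $N^{1/k}$, where $N$ is the size of the input. Every edge $C$ gets its own map from the vertices to $\mathbb F_p^{\,r}$. We replace $C$ by a *bundle* of fewer than $p^r$ edges. A set hits the whole bundle if and only if it hits $C$ or its image spans $\mathbb F_p^{\,r}$. Sets with fewer than $r$ vertices never span, so for them nothing changes.

The difficulty is to make *every* moderately large set span under all but boundedly many of the maps, although there are far more maps than field elements. Lemma 8 provides such a family. Its ingredients, distinct degrees combined with Vandermonde matrices, come from the subspace-evasive sets of Dvir and Lovett [10]. The object itself is a relative of the rank condensers of Gabizon and Raz [11] and the subspace designs of Guruswami and Kopparty [12].

### 2.2 Rewarding Small Solutions

So far, the transversal rank is bounded on all instances. We then add many *bonus vertices* $z$, each with a bundle around the singleton $\{z\}$, in dimension $k+1$. A solution with at most $k$ original vertices spans none of these spaces. It needs all the bonus vertices, which gives a huge minimal hitting set. A larger set spans almost all of the spaces and needs only boundedly many.

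The threshold in Lemma 8 is small enough to support $p^d$ bonus vertices, provided that every hitting set of a no-instance has at least $k+d$ elements. Taking $d=1$ proves Theorem 1. For Theorem 2, we take $d$ to be a large multiple of $k$ and use the constant-factor hardness of Hitting Set due to Lin, Ren, Sun, and Wang [15].

### 2.3 What Remains Open

We do not determine the exact level of Transversal Rank. The problem is in W[3] (see Appendix A). Asking for a minimal hitting set of size *exactly* $k$ is in W[2], cf. [2]. That argument does not extend to size *at least* $k$, because all witnesses may be huge.

Our no-instances may have superpolynomially many minimal hitting sets. They therefore do not show that the lower bound of [14] for unordered enumeration follows from FPT ≠ W[2].

## 3 Preliminaries

**Hypergraphs and hitting sets.** A hypergraph $(V,\mathcal H)$ has $n=|V|$ vertices and $m=|\mathcal H|$ edges. We assume that it has at least one edge and no empty edge. A *hitting set* intersects all edges. A hitting set $T$ is *minimal* if no proper subset is one. Equivalently, each $v\in T$ has a *private* edge $E$ with $E\cap T=\{v\}$. We write $\tau(\mathcal H)$ for the minimum size of a hitting set and $\operatorname{trk}(\mathcal H)$ for the transversal rank.

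For an ordered vertex set, $T$ precedes $T'$ *lexicographically* if the first vertex of their symmetric difference is in $T$. The *conformal degree* of a hypergraph is the maximum size of an inclusion-wise minimal set that is contained in no edge. We write $[x]=\{1,\dots,x\}$.

**Lemma 6** (Berge and Duchet [3])**.** *We have $\operatorname{trk}(\mathcal H)\ge k$ if and only if there are $k$ distinct edges such that the vertices lying in at most one of them form a hitting set $A$. In this case, every minimal hitting set contained in $A$ has at least $k$ vertices.*

**Parameterized complexity.** We refer to [8] for the W-hierarchy. A *parameterized reduction* runs in time $f(k)\cdot\mathrm{poly}(|I|)$ on an instance $(I,k)$, and its new parameter is at most $f(k)$, for some computable $f$. The Hitting Set problem asks, for a hypergraph $(U,\mathcal C)$ and parameter $k\ge1$, whether $\tau(\mathcal C)\le k$. It is W[2]-complete [8]. Appendix B contains a proof of the following known gap version.

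**Lemma 7** (Lin, Ren, Sun, and Wang [15])**.** *For every fixed integer $g\ge1$, there is a parameterized reduction mapping $(\mathcal C,k)$ to $(\mathcal C',k')$ such that $\tau(\mathcal C)\le k$ implies $\tau(\mathcal C')\le k'$, and $\tau(\mathcal C)>k$ implies $\tau(\mathcal C')>gk'$.*

## 4 Spanning Maps with Few Exceptions

The point of the next lemma is that the number of exceptions depends on neither $p$ nor $|U|$.

**Lemma 8.** *Let $r,d,e$ be positive integers and $t=r+d-1$. Let $p>et$ be a prime and $U$ a set with $|U|\le p^e$. There are maps $\rho_y\colon U\to\mathbb F_p^{\,r}$, one for each $y\in\mathbb F_p^{\,d}$, with the following property. For every $S\subseteq U$ with $|S|\ge t$, the set $\rho_y(S)$ spans $\mathbb F_p^{\,r}$ for all but at most*
$$\binom{et^2+d}{d}$$
*indices $y$. The maps can be computed in time polynomial in $p^{e}$ and $p^{d}$.*

*Proof.* We first define the maps, then express the exceptions as the common zeros of certain polynomials, and finally count those zeros.

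*The maps.* Put $D=et$. Identify $U$ with a subset of the field $\mathbb F_{p^e}$, which we construct by exhaustive search for an irreducible polynomial. Define
$$\varphi(a)=(1,a,\dots,a^{t-1})\in\mathbb F_{p^e}^{\,t}\cong\mathbb F_p^{\,D}.$$
By Vandermonde's determinant, any $t$ of these vectors are linearly independent over $\mathbb F_{p^e}$, hence over $\mathbb F_p$. For $j\in[D]$, let
$$\ell_j(y)=\sum_{i=1}^{d}j^{\,i-1}y_i
\qquad\text{and}\qquad
\nu_j=(1,j,\dots,j^{\,r-1})\in\mathbb F_p^{\,r}.$$
The integers in $[D]$ are distinct modulo $p$. Therefore, any $d$ of the linear forms $\ell_j$ are linearly independent, and so are any $r$ of the vectors $\nu_j$. Define the linear map $\Psi_y\colon\mathbb F_p^{\,D}\to\mathbb F_p^{\,r}$ by
$$\Psi_y(w)=\sum_{j=1}^{D}w_j\,\ell_j(y)^{\,j}\,\nu_j,$$
and set $\rho_y=\Psi_y\circ\varphi$. The time bound is immediate.

*The exceptions.* It is enough to treat $|S|=t$. The span $W$ of $\varphi(S)$ has dimension $t$. By Gaussian elimination, $W$ has a basis $w^{(1)},\dots,w^{(t)}$ in which the last non-zero entry of $w^{(i)}$ equals $1$ and sits at position $j_i$, with $j_1<\dots<j_t$. Write $\lambda_i=\ell_{j_i}$.

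We view $P_i=\Psi_y(w^{(i)})$ as a vector of polynomials in $y_1,\dots,y_d$. Its entries have degree at most $j_i$, and its homogeneous part of degree $j_i$ is $\lambda_i^{\,j_i}\nu_{j_i}$. For an $r$-element set $I\subseteq[t]$, the determinant of the vectors $(P_i)_{i\in I}$ is thus
$$\Delta_I=c_I\,\pi_I+(\text{terms of lower degree}),
\qquad\text{where }\ \pi_I=\prod_{i\in I}\lambda_i^{\,j_i}$$
and $c_I=\det(\nu_{j_i})_{i\in I}\ne0$.

Let $B$ be the set of all $y$ for which $\rho_y(S)$ does not span $\mathbb F_p^{\,r}$. The span of $\rho_y(S)$ is $\Psi_y(W)$, so every $\Delta_I$ vanishes on $B$.

*Claim.* Every homogeneous polynomial of degree $b>tD$ lies in the ideal $\mathfrak a$ generated by the $\pi_I$.

The $\lambda_i$ span all linear forms. It is therefore enough to consider products $\prod_{i=1}^t\lambda_i^{\,b_i}$ with $\sum_i b_i=b$. We use downward induction on
$$\mu=\sum_{i=1}^t\min(b_i,D)\le tD.$$
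If at least $r$ exponents are at least $D$, the product is a multiple of some $\pi_I$. This covers the base case $\mu=tD$.

Otherwise, the set $J=\{i\mid b_i<D\}$ has at least $t-r+1=d$ elements, so $\{\lambda_i\}_{i\in J}$ spans all linear forms. Since $b>tD$, there is an index $i_0$ with $b_{i_0}>D$. Replace one factor $\lambda_{i_0}$ by a linear combination of the $\lambda_i$ with $i\in J$. This writes the product as a linear combination of products of degree $b$, each with value $\mu+1$. They lie in $\mathfrak a$ by induction, which proves the claim.

*Counting.* Let $Q$ be a polynomial of degree $b>tD$. By the claim, its homogeneous part of degree $b$ equals $\sum_I Q_I\pi_I$. As the $\pi_I$ are homogeneous, we can take each $Q_I$ to be zero or homogeneous of degree $b-\deg\pi_I$. Then
$$Q-\sum_I c_I^{-1}Q_I\,\Delta_I$$
has degree less than $b$ and agrees with $Q$ on $B$.

Every function $B\to\mathbb F_p$ is given by a polynomial, and by repeating this step it is given by one of degree at most $tD$. The space of all such functions has dimension $|B|$. Hence $|B|\le\binom{tD+d}{d}=\binom{et^2+d}{d}$. ∎

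## 5 Hardness of the Transversal Rank

### 5.1 Bundles

Let $V\supseteq U$ be a vertex set, $C\subseteq V$ non-empty, and $\rho\colon U\to\mathbb F_p^{\,r}$ a map. The *bundle* of $C$ and $\rho$ is the hypergraph
$$\mathcal B(C,\rho)=\Big\{\,C\cup\{a\in U\mid\langle\alpha,\rho(a)\rangle\ne0\}\ \Big|\ \alpha\in\mathbb F_p^{\,r}\setminus\{0\}\Big\}.$$
It has fewer than $p^r$ edges.

**Lemma 9.** *A set $T\subseteq V$ is a hitting set of $\mathcal B(C,\rho)$ if and only if $T\cap C\ne\emptyset$ or $\rho(T\cap U)$ spans $\mathbb F_p^{\,r}$. In particular, every hitting set of the bundle contains one with at most $r$ vertices.*

*Proof.* If $T$ meets $C$, a single vertex of $T$ hits all edges. Otherwise, $T$ misses the edge for $\alpha$ exactly if $\alpha$ is orthogonal to $\rho(T\cap U)$. A non-zero such $\alpha$ exists exactly if $\rho(T\cap U)$ does not span. Finally, any spanning set contains a basis. ∎

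### 5.2 The Construction

Let $(U,\mathcal C)$ be a hypergraph, $N=\max(|U|,|\mathcal C|)$, and $k,d\ge1$. Define
$$t_0=k+d,\qquad s_0=\binom{kt_0^2+d}{d},\qquad t_1=2k+d-1,\qquad s_1=\binom{kt_1^2+k}{k},$$
and
$$K=t_1+(k+1)\,s_0+(k+d)\,s_1 .$$
These numbers depend only on $k$ and $d$. They satisfy $t_0\le t_1$ and $K>\max(kt_1,5)$.

Let $p>K$ be a prime with $p^k\ge N$. By Bertrand's postulate, we can choose it such that
$$p^k\le(4K+4)^k\,N. \tag{1}$$
We apply Lemma 8 twice, both times with $e=k$.

- With dimension $k+1$ and indices in $\mathbb F_p^{\,d}$, we get maps $\rho_y\colon U\to\mathbb F_p^{\,k+1}$. Every set of at least $t_0$ elements spans under all but $s_0$ of them.
- With dimension $k+d$ and indices in $\mathbb F_p^{\,k}$, we get maps $U\to\mathbb F_p^{\,k+d}$. Every set of at least $t_1$ elements spans under all but $s_1$ of them. Since $|\mathcal C|\le p^k$, we can assign to each edge $C\in\mathcal C$ a map $\sigma_C$ with its own index.

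For a set $Y\subseteq\mathbb F_p^{\,d}$, let $Z=\{z_y\mid y\in Y\}$ be a set of new *bonus vertices*. The hypergraph $\mathcal H_Y$ has vertex set $U\cup Z$ and edge set
$$\mathcal H_Y=\bigcup_{C\in\mathcal C}\mathcal B(C,\sigma_C)\ \cup\ \bigcup_{y\in Y}\mathcal B(\{z_y\},\rho_y).$$
We call the two kinds of bundles *input bundles* and *bonus bundles*.

The hypergraph has $n\le p^k+p^d$ vertices and $m\le p^{2k+d}+p^{k+d+1}$ edges. As $p>5$, we get
$$m+n+1\le5p^{2k+d}\le p^{3k+d}. \tag{2}$$
It can be constructed in time polynomial in $p^{3k+d}$. If $d/k$ is bounded by a constant, this is FPT-time by (1).

**Lemma 10.** *The following statements hold for every $Y$.*

1. *If $S\subseteq U$ is a hitting set of $\mathcal C$ with $|S|\le k$, then $\mathcal H_Y$ has a minimal hitting set $T$ with $Z\subseteq T\subseteq S\cup Z$.*
2. *If $T$ is a hitting set of $\mathcal H_Y$ with $|T\cap U|<k+d$, then $T\cap U$ is a hitting set of $\mathcal C$.*
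3. *If $T$ is a minimal hitting set of $\mathcal H_Y$ with $|T\cap U|\ge k+d$, then $|T|\le K$.*

*Proof.* For the first statement, $S\cup Z$ hits all bundles by Lemma 9. Let $T$ be any minimal hitting set contained in it. At most $k$ vectors cannot span $\mathbb F_p^{\,k+1}$. So $T$ can hit the bonus bundle of $y$ only by containing $z_y$.

For the second statement, $\sigma_C(T\cap U)$ is too small to span $\mathbb F_p^{\,k+d}$. By Lemma 9, $T$ meets every $C\in\mathcal C$, and these edges are subsets of $U$.

For the third statement, let $S=T\cap U$ and choose $S_0\subseteq S$ of size $\min(|S|,t_1)$. We count the bundles for which $S_0$ is not a hitting set.

- Since $|S_0|\ge t_0$, there are at most $s_0$ such bonus bundles.
- If $|S_0|=t_1$, there are at most $s_1$ such input bundles. Otherwise $S_0=S$ and there are none, because the edges of input bundles are subsets of $U$.

By Lemma 9, each of these bonus bundles is hit by at most $k+1$ vertices of $T$, and each of these input bundles by at most $k+d$. Adding those vertices to $S_0$ gives a hitting set $T'\subseteq T$ of $\mathcal H_Y$ with
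$$|T'|\le t_1+(k+1)s_0+(k+d)s_1=K.$$
The minimality of $T$ implies $T=T'$. ∎

The first statement gives the left implication below, and the other two give the right one:
$$\tau(\mathcal C)\le k\ \Longrightarrow\ \operatorname{trk}(\mathcal H_Y)\ge|Y|,
\qquad\qquad
\tau(\mathcal C)\ge k+d\ \Longrightarrow\ \operatorname{trk}(\mathcal H_Y)\le K. \tag{3}$$

### 5.3 Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Let $(\mathcal C,k)$ be an instance of Hitting Set. Use the construction with $d=1$ and $Y=\mathbb F_p$. By (3) and $p>K$, we have $\operatorname{trk}(\mathcal H_Y)\ge K+1$ if and only if $\tau(\mathcal C)\le k$. This is a parameterized reduction to Transversal Rank.

Given a computable function $g$, we additionally require $p>g(K)$. This changes (1) only by a factor that is a computable function of $k$. Now the transversal rank is at most $K$ for no-instances and greater than $g(K)$ for yes-instances. ∎

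*Proof of Theorem 2.* Fix an integer $\gamma$ with $3/(\gamma+3)\le\varepsilon$. Note that $\gamma\ge3$. By Lemma 7 with $g=\gamma+1$, it is W[2]-hard to distinguish $\tau(\mathcal C)\le k$ from $\tau(\mathcal C)>(\gamma+1)k$.

Use the construction with $d=\gamma k$ and $Y=\mathbb F_p^{\,d}$. It takes FPT-time, and the new parameter is $K$. If $\tau(\mathcal C)>(\gamma+1)k=k+d$, the transversal rank is at most $K$ by (3). If $\tau(\mathcal C)\le k$, then (3) and (2) give
$$\operatorname{trk}(\mathcal H_Y)\ \ge\ p^{\gamma k}\ \ge\ (m+n+1)^{\gamma/(\gamma+3)}\ \ge\ (m+n+1)^{1-\varepsilon}.$$
The two cases exclude each other, since $(m+n)^{1-\varepsilon}\ge p^{d/2}\ge p>K$. ∎

### 5.4 Ordered Enumeration

*Proof of Theorem 5.* Let $(\mathcal C,k)$ be an instance of Hitting Set and take $d=1$. By Lemma 10, every minimal hitting set of $\mathcal H_Y$ either has at most $K$ vertices, or consists of bonus vertices and a hitting set of $\mathcal C$ of size at most $k$. If $|Y|\le K+1$, the transversal rank is thus at most $K+k+1$, *regardless of the answer*. An algorithm as in the theorem would then produce its first solution in FPT-time with respect to $k$. We show that this solution decides the instance.

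For non-decreasing size, let $Y=\emptyset$. The first two statements of Lemma 10 show that the first solution has at most $k$ vertices if and only if $\tau(\mathcal C)\le k$.

For the other two orders, let $|Y|=K+1\le p$ and place the bonus vertices first in the vertex order. If $\tau(\mathcal C)\le k$, some minimal hitting set contains $Z$. Then the lexicographically first one contains $Z$, and the largest one has at least $|Z|$ vertices. In both orders, the first solution has more than $K$ vertices. If $\tau(\mathcal C)>k$, no solution has more than $K$ vertices by (3). ∎

## A Proofs Omitted from the Introduction

**Proof of Corollary 3.** A set is contained in no edge of $\{V\setminus E\mid E\in\mathcal H\}$ exactly if it is a hitting set of $\mathcal H$. The conformal degree of this hypergraph is therefore $\operatorname{trk}(\mathcal H)$, as observed in [3].

For graphs, we use the incidence constructions of Kanté, Limouzy, Mary, and Nourine [13]. Let $X=\{x_E\mid E\in\mathcal H\}$, and join $v\in V$ to $x_E$ if $v\in E$.

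The *upper domination number* is the maximum size of a minimal dominating set. Add a vertex $u$ and turn both $V\cup\{u\}$ and $X$ into cliques. The resulting graph is co-bipartite. Every dominating set meets $V\cup\{u\}$, since it dominates $u$. If it also meets $X$, then two of its vertices already dominate the graph. A set disjoint from $X$ is dominating exactly if its part in $V$ is a hitting set. So the minimal dominating sets are the minimal hitting sets of $\mathcal H$ and some sets of size at most two.

The *upper total domination number* is the maximum size of a minimal set that contains a neighbor of every vertex. Here we turn only $V$ into a clique, which gives a split graph. Every total dominating set $A$ contains a minimal hitting set $T$. If $|T|\ge2$, then $T$ is itself a minimal total dominating set. If $T=\{v\}$, then $v$ and one of its neighbors in $A$ form a total dominating set.

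In both cases, the graph parameter is at most $\max(2,\operatorname{trk}(\mathcal H))$, and it equals $\operatorname{trk}(\mathcal H)$ whenever the latter is at least $2$. The graphs have at most $m+n+1$ vertices. The proof of Theorem 2 gives the lower bound $(m+n+1)^{1-\varepsilon}$, so both theorems transfer. ∎

**Proof of Proposition 4.** Let $h=\lceil L/k\rceil-1$. Then $hk<L$ and $h\ge L/(2k)$. Partition the edges into at most $h$ groups of size at most $\lceil m/h\rceil\le2km/L+1$. For any $k+1$ edges in a common group, test the condition of Lemma 6. If a test succeeds, minimizing the hitting set $A$ gives the desired output.

Suppose that $T$ is a minimal hitting set with $|T|\ge L$, and fix a private edge for each of its vertices. Some group contains $k+1$ of these edges. Every vertex of $T$ lies in at most one of them, so their test succeeds. ∎

**Membership in W[3].** Take one Boolean variable $x_E$ per edge. By Lemma 6, the transversal rank is at least $k$ if and only if
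$$\bigwedge_{E\in\mathcal H}\ \bigvee_{v\in E}\ \bigwedge_{\substack{E'\ne E''\\ v\in E'\cap E''}}(\neg x_{E'}\vee\neg x_{E''})$$
has a satisfying assignment of weight $k$. This formula has constant depth and weft three.

## B Proof of Lemma 7

The argument follows the threshold-graph composition of Lin, Ren, Sun, and Wang [15]. Weights are replaced by layers as in the work of Chen and Lin [6].

**Construction.** Let $w=4g^2k^2$, $L=kw$, $c=4g$, and $k'=2L$. Choose a prime $q>L$ with $|U|\le q^k\le f(k)\,|U|$, for a suitable computable $f$. Identify the elements of $U$ with distinct polynomials over $\mathbb F_q$ of degree less than $k$. Any two of them agree on at most $k-1$ points.

For $j\in[L]$, let $B_j=\{j\}\times\mathbb F_q^{\,k}$. For $b=(j,\beta)\in B_j$, let
$$U_b=\{a\in U\mid a(j)\in\{\beta_1,\dots,\beta_k\}\}.$$
The new vertex set is $([w]\times U)\cup\bigcup_jB_j$. For all $i\in[w]$, $j\in[L]$, $b_1,\dots,b_c\in B_j$, and $C_1,\dots,C_c\in\mathcal C$, the hypergraph $\mathcal C'$ has the edge
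$$\Big(\{i\}\times\bigcup_{l=1}^{c}(C_l\cap U_{b_l})\Big)\ \cup\ \big(B_j\setminus\{b_1,\dots,b_c\}\big).$$
These edges are non-empty since $|B_j|>c$. There are at most $wL(q^k|\mathcal C|)^{c}$ of them. As $c$ is a constant, the reduction takes FPT-time.

**Yes-instances.** Let $S$ be a hitting set of $\mathcal C$ with $|S|\le k$. For each $j$, choose $b^j\in B_j$ with $S\subseteq U_{b^j}$. The set $([w]\times S)\cup\{b^1,\dots,b^L\}$ has at most $2L=k'$ vertices. It hits every edge. Indeed, either $b^j\notin\{b_1,\dots,b_c\}$, or $b^j=b_l$ for some $l$ and then $S$ meets $C_l\cap U_{b_l}$.

**No-instances.** Let $\tau(\mathcal C)>k$, and suppose that $\mathcal C'$ has a hitting set $T$ with $|T|\le gk'=2gL$. For some layer $i$, the set $S=\{a\mid(i,a)\in T\}$ has at most $2gL/w=2gk$ elements. Moreover, at least $L/2$ indices $j$ satisfy $|T\cap B_j|\le c$.

Fix such a $j$ and choose $b_1,\dots,b_c\in B_j$ that include all of $T\cap B_j$. If every set $S\cap U_{b_l}$ missed some edge $C_l\in\mathcal C$, then $T$ would miss the corresponding edge of $\mathcal C'$. So one of the sets $S\cap U_{b_l}$ is a hitting set of $\mathcal C$ and has more than $k$ elements. They take at most $k$ values at $j$, so two of them agree there.

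Summing over these indices $j$ gives
$$\frac L2\ \le\ \binom{|S|}{2}(k-1)\ <\ 2g^2k^3\ =\ \frac L2,$$
a contradiction. ∎
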